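\documentclass[12pt]{amsart}
\usepackage[hmargin=0.9in,height=8.6in]{geometry}
\usepackage{amssymb,amsthm,times}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\diff}{\,\mathrm{d}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assump}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Barrier optimality for L\'evy processes]{A short proof of barrier optimality in singular control for L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Noba and Yamazaki proved that a barrier strategy is optimal for the one-sided singular control of a general L\'evy process with a convex running cost. We deduce their theorem from the tangent-line inequality and one application of the strong Markov property. The proof treats all path types and nonsmooth costs together, and it needs only a polynomial moment in place of an exponential one.

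\smallskip
\noindent AMS 2020 Subject Classifications: Primary 60G51; Secondary 93E20, 90B05
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the monotone follower problem, one of the oldest problems of singular control (see \cite{BSW,KS}). A controller may push a one-dimensional process upward at a constant price per unit, and pays a running cost that depends on the position of the process. When this cost is convex, one expects the best policy to be reflection at a fixed barrier.

The formulation is that of Noba and Yamazaki \cite{NY}. The state $X$ is a L\'evy process started at $x$, and a strategy $\pi$ adds to it a nondecreasing adapted process $R^\pi$. Given a convex function $f$, a discount rate $q>0$ and a unit price $C\in\R$, one minimizes the expectation $v_\pi(x)$ of $\int_0^\infty e^{-qt}f(X_t+R^\pi_t)\diff t+C\int_{[0,\infty)}e^{-qt}\diff R^\pi_t$.

Yamazaki \cite{Yam} treated spectrally negative processes by means of scale functions. The main theorem of \cite{NY} allows jumps in both directions and identifies an optimal barrier $b^*$. Its proof differentiates the cost of a barrier strategy in the barrier and in the starting point, establishes $C^1$ or $C^2$ regularity according to the path variation, checks the variational inequalities, and applies It\^o's formula. Two approximation arguments then cover nonsmooth $f$ and driftless compound Poisson processes. The sequel \cite{NY2} studies control at Poisson times and its limit as the rate grows.

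Two other routes are available under further hypotheses on $f$. Mordecki, Muler and Oli\'u \cite{MMO}, who also allow a state-dependent price, solve an optimal stopping problem and apply a verification theorem to a primitive of its value function. They take $f$ to be $C^1$, and $C^2$ when $X$ has unbounded variation. Sexton \cite{Sex}, in work that predates \cite{NY} and is the closest to ours, obtains an optimal reflecting control in a framework of differentiable, strictly convex costs and square-integrable controls. That argument passes through a maximum principle, the Gittins index of a family of stopping problems, and the Wiener--Hopf factorization. It belongs to the first-order approach of Bank and Riedel \cite{BR}, which was developed for irreversible investment in \cite{RS,FS} using the representation theorem of \cite{BEK}.

We prove the theorem of \cite{NY} in full by comparing an arbitrary strategy directly with an arbitrary barrier strategy. Let $Y$ be the height of $X$ above its running infimum, and let $r_\pi(x)$ be the expected discounted amount of control used by $\pi$. Writing $v_b$ and $r_b$ for the quantities associated with the barrier $b$, we show that
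\begin{equation}\label{intro}
v_\pi(x)-v_b(x)\ \ge\ \Big(\E\Big[\int_0^\infty e^{-qt}f'_\pm(b+Y_t)\diff t\Big]+C\Big)\big(r_\pi(x)-r_b(x)\big)
\end{equation}
for both one-sided derivatives $f'_\pm$. At $b=b^*$ the first factor is nonnegative for $f'_+$ and nonpositive for $f'_-$. One of the two lower bounds is therefore nonnegative, and the theorem follows. No stochastic calculus, regularity of the value function, optimal stopping theory, fluctuation identity or approximation is needed.

The ingredients of \eqref{intro} are classical. Bounding the cost by a tangent, and restarting the running extremum of a L\'evy process at a stopping time, are the basic steps of \cite{BR,RS}. The same restart is used for optimal stopping in \cite{DLT,Mor}. Slicing a control at its level passage times comes from the link between singular control and optimal stopping \cite{KS,BK}. What we add is the inequality \eqref{intro}, which to our knowledge has not been recorded. It results from evaluating the slope of $f$ at $b+Y_t$ instead of at the controlled process. The first-order term is then bounded by a product of two numbers, so there is no adjoint process to construct, and kinks of $f$ require only the choice of a sign.

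Section \ref{sec_prelim} states the problem and the assumptions. Section \ref{sec_barrier} introduces $b^*$ and proves a correlation inequality for $Y$. Section \ref{sec_verification} proves \eqref{intro} and the theorem, and Section \ref{sec_conclusion} notes a further consequence. A routine moment bound is given in the appendix.

\section{Preliminaries}\label{sec_prelim}

\subsection{Problem}

Let $X=(X_t)_{t\ge0}$ be a real-valued L\'evy process with c\`adl\`ag paths, L\'evy measure $\Pi$ and natural filtration $(\cF_t)_{t\ge0}$. It starts from $x$ under $\bP_x$, and we omit the subscript when $x=0$. Fix $q>0$, $C\in\R$ and $f:\R\to\R$.

A \emph{strategy} $\pi$ is an adapted, nondecreasing, right-continuous process $R^\pi$ with $R^\pi_{0-}=0$. It produces the controlled process $U^\pi:=X+R^\pi$. Set
\begin{equation}\label{def_r}
r_\pi(x):=\E_x\Big[\int_{[0,\infty)}e^{-qt}\diff R^\pi_t\Big]=q\,\E_x\Big[\int_0^\infty e^{-qt}R^\pi_t\diff t\Big],
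\end{equation}
where the two expressions agree by Tonelli's theorem. We call $\pi$ \emph{admissible}, and write $\pi\in\cA$, if $r_\pi(x)$ and $\E_x[\int_0^\infty e^{-qt}|f(U^\pi_t)|\diff t]$ are finite for all $x\in\R$. Its cost is then
\[
v_\pi(x):=\E_x\Big[\int_0^\infty e^{-qt}f(U^\pi_t)\diff t\Big]+C\,r_\pi(x).
\]
An admissible strategy is \emph{optimal} if it attains $\inf_{\pi\in\cA}v_\pi(x)$ for every $x\in\R$.

\subsection{Standing assumptions}

\begin{assump}[on $f$ and $C$]\label{ass_f}
\leavevmode
\begin{enumerate}
\item $f$ is convex, with right and left derivatives $f'_+$ and $f'_-$.
\item $|f(y)|\le k_1+k_2|y|^N$ on $\R$, for some constants $k_1,k_2$ and an integer $N\ge1$.
\item The limits of $f'_+$ at $\pm\infty$, which may be infinite, satisfy $f'_+(-\infty)<-Cq<f'_+(\infty)$.
\end{enumerate}
\end{assump}

\begin{assump}[on $X$]\label{ass_X}
With $N$ as above, $\int_{|z|\ge1}|z|^N\,\Pi(\mathrm{d}z)<\infty$.
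\end{assump}

Assumption \ref{ass_f} is the one made in \cite{NY}. Assumption \ref{ass_X} is implied by their condition that $\int_{|z|\ge1}e^{\theta|z|}\,\Pi(\mathrm{d}z)<\infty$ for some $\theta>0$. Monotone processes and driftless compound Poisson processes are allowed.

We use two textbook facts about L\'evy processes.
\begin{itemize}
\item[(F1)] \emph{Strong Markov property} \cite[Theorem 3.1]{Kyp}. Let $T$ be a random time with $\{T<t\}\in\cF_t$ for all $t$. Conditionally on $\{T<\infty\}$, the process $(X_{T+s}-X_T)_{s\ge0}$ is independent of $T$ and has the law of $X$ under $\bP$.
\item[(F2)] \emph{Moments} \cite[Theorems 25.3 and 25.18]{Sato}. Under Assumption \ref{ass_X}, $\E[\sup_{s\le1}|X_s|^N]<\infty$.
\end{itemize}

\section{Barrier strategies}\label{sec_barrier}

Put
\[
I_t:=\inf_{0\le s\le t}X_s,\qquad Y_t:=X_t-I_t\ge0,\qquad t\ge0.
\]
The law of $Y$ under $\bP_x$ does not depend on $x$. For $b\in\R$, the \emph{barrier strategy} $\pi^b$ has control and controlled process
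\begin{equation}\label{def_barrier}
R^b_t:=(b-I_t)\vee0,\qquad U^b_t:=X_t+R^b_t=(b\vee I_t)+Y_t.
\end{equation}
We abbreviate $v_{\pi^b}$ and $r_{\pi^b}$ to $v_b$ and $r_b$, and define
\begin{equation}\label{def_rho}
\rho_\pm(b):=\E_b\Big[\int_0^\infty e^{-qt}f'_\pm(U^b_t)\diff t\Big]=\E\Big[\int_0^\infty e^{-qt}f'_\pm(b+Y_t)\diff t\Big].
\end{equation}
The next lemma is derived from (F2) in Appendix \ref{app}.

\begin{lemma}\label{lem_int}
For every $b\in\R$, we have $\pi^b\in\cA$, and the integrals in \eqref{def_rho} converge absolutely.
\end{lemma}

The barrier selected in \cite{NY} is
\begin{equation}\label{def_bstar}
b^*:=\inf\{b\in\R:\rho_+(b)+C\ge0\}.
\end{equation}
The function $f'_+$ is nondecreasing and right-continuous, with left limits $f'_-$. By monotone convergence, $\rho_+$ is nondecreasing and right-continuous, with left limits $\rho_-$, and it tends to $f'_+(\pm\infty)/q$ at $\pm\infty$. Hence $b^*$ is finite by Assumption \ref{ass_f}(iii), and
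\begin{equation}\label{signs}
\rho_-(b^*)+C\ \le\ 0\ \le\ \rho_+(b^*)+C.
\end{equation}

\begin{example}
Both inequalities in \eqref{signs} can be strict, which is why we keep both derivatives. Let $f(y)=|y|$ and $C=0$, and let $X$ be a driftless compound Poisson process with jump rate $\lambda<q$. Since $\bP(Y_t=0)\ge e^{-\lambda t}$, we have $\rho_-(0)\le\frac1q-\frac2{q+\lambda}<0<\frac1q=\rho_+(0)$, and $b^*=0$.
\end{example}

The following lemma contains the probabilistic part of the proof. It says that, at an independent exponential time, every control is nonnegatively correlated with every nondecreasing function of $Y$, and that for barrier controls the correlation vanishes.

\begin{lemma}[correlation inequality]\label{lem_corr}
Let $\varphi:[0,\infty)\to\R$ be nondecreasing, and suppose that $m:=\E[\int_0^\infty e^{-qt}\varphi(Y_t)\diff t]$ is finite. For all $\pi\in\cA$ and $x\in\R$,
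\begin{equation}\label{corr}
\E_x\Big[\int_0^\infty e^{-qt}\varphi(Y_t)R^\pi_t\diff t\Big]\ \ge\ m\,r_\pi(x),
\end{equation}
with equality if $\pi$ is a barrier strategy.
\end{lemma}

\begin{proof}
For constant $\varphi$, the two sides are finite and equal by \eqref{def_r}. Subtracting $\varphi(0)$, we may therefore assume that $\varphi\ge0$.

For $a>0$ let $T_a:=\inf\{t\ge0:R^\pi_t>a\}$, with $\inf\varnothing=\infty$. Then $\{T_a<t\}=\{R^\pi_{t-}>a\}\in\cF_t$. Since $R^\pi_t=\int_0^\infty1_{\{R^\pi_t>a\}}\diff a$ and $R^\pi$ is nondecreasing, Tonelli's theorem gives
\begin{equation}\label{slice}
\E_x\Big[\int_0^\infty e^{-qt}\varphi(Y_t)R^\pi_t\diff t\Big]=\int_0^\infty\E_x\Big[\int_{T_a}^\infty e^{-qt}\varphi(Y_t)\diff t\Big]\diff a.
\end{equation}
The same identity with the constant $q$ in place of $\varphi$ reads $r_\pi(x)=\int_0^\infty\E_x[e^{-qT_a}]\diff a$.

Discarding the path before $T_a$ can only raise the infimum. Thus, on $\{T_a<\infty\}$,
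\begin{equation}\label{restart}
Y_{T_a+s}\ \ge\ X_{T_a+s}-\inf_{0\le u\le s}X_{T_a+u},\qquad s\ge0.
\end{equation}
By (F1), conditionally on $\{T_a<\infty\}$, the process on the right is a copy of $Y$ independent of $T_a$. As $\varphi$ is nondecreasing, the expectation on the right of \eqref{slice} is at least $m\,\E_x[e^{-qT_a}]$. Integrating in $a$ proves \eqref{corr}.

If $\pi=\pi^b$, then $T_a=\inf\{t\ge0:X_t<b-a\}$. On $\{T_a<\infty\}$ we have $X_{T_a}\le b-a$ by right-continuity, while $X_u\ge b-a$ for $u<T_a$. Discarding the path before $T_a$ then leaves the infimum unchanged. So \eqref{restart} is an equality, and hence so is \eqref{corr}.
\end{proof}

\begin{remark}
For $X_t=x+t$ we have $Y_t=t$, and \eqref{corr} is Chebyshev's inequality for two nondecreasing functions. For general $X$, the equality case is a form of the independence of $I$ and $Y$ at an independent exponential time, familiar from the Wiener--Hopf factorization \cite[Chapter 6]{Kyp}. The proof above does not rely on that result.
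\end{remark}

\section{Verification of optimality}\label{sec_verification}

The following statement contains \cite[Theorem 2]{NY} and its extension to driftless compound Poisson processes in \cite[Section 5]{NY}.

\begin{theorem}\label{thm_main}
Under Assumptions \ref{ass_f} and \ref{ass_X}, the barrier strategy $\pi^{b^*}$ given by \eqref{def_bstar} is admissible, and $v_{b^*}(x)\le v_\pi(x)$ for all $\pi\in\cA$ and $x\in\R$.
\end{theorem}

We first establish the inequality \eqref{intro}.

\begin{proposition}\label{prop_comp}
For all $\pi\in\cA$ and $x,b\in\R$, and for either choice of sign,
\begin{equation}\label{comp}
v_\pi(x)-v_b(x)\ \ge\ \big(\rho_\pm(b)+C\big)\big(r_\pi(x)-r_b(x)\big).
\end{equation}
\end{proposition}

\begin{proof}
Fix a sign and let $\varphi(y):=f'_\pm(b+y)$. On every path and for every $t\ge0$,
\begin{equation}\label{tangent}
f(U^\pi_t)-f(U^b_t)\ \ge\ f'_\pm(U^b_t)\,(R^\pi_t-R^b_t)\ \ge\ \varphi(Y_t)\,(R^\pi_t-R^b_t).
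\end{equation}
The first inequality is the convexity of $f$. For the second we use \eqref{def_barrier}. If $I_t\le b$, then $U^b_t=b+Y_t$ and equality holds. If $I_t>b$, then $f'_\pm(U^b_t)\ge\varphi(Y_t)$ and $R^\pi_t-R^b_t=R^\pi_t\ge0$.

Now integrate \eqref{tangent} against $e^{-qt}\diff t\diff\bP_x$. The left side is integrable because $\pi$ and $\pi^b$ are admissible. The terms $\varphi(Y_t)R^\pi_t$ and $\varphi(Y_t)R^b_t$ have integrable negative parts because $\varphi(Y_t)\ge\varphi(0)$. By Lemma \ref{lem_corr} with $m=\rho_\pm(b)$, the integral of the first is at least $\rho_\pm(b)r_\pi(x)$, and the integral of the second equals the finite number $\rho_\pm(b)r_b(x)$. Therefore
\[
\E_x\Big[\int_0^\infty e^{-qt}\big(f(U^\pi_t)-f(U^b_t)\big)\diff t\Big]\ \ge\ \rho_\pm(b)\big(r_\pi(x)-r_b(x)\big).
\]
Adding $C(r_\pi(x)-r_b(x))$ to both sides gives \eqref{comp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
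Admissibility is part of Lemma \ref{lem_int}. Apply \eqref{comp} at $b=b^*$, with the sign $+$ if $r_\pi(x)\ge r_{b^*}(x)$ and the sign $-$ otherwise. By \eqref{signs}, the right side is nonnegative.
\end{proof}

\section{Concluding remarks}\label{sec_conclusion}

Proposition \ref{prop_comp} does not use Assumption \ref{ass_f}(iii), and it also solves the problem in which the expected amount of control is prescribed. Fix $x$. By \eqref{def_r} and \eqref{def_barrier}, the map $b\mapsto r_b(x)$ is continuous, with limits $0$ at $-\infty$ and $\infty$ at $+\infty$. Every budget $\beta>0$ thus equals $r_b(x)$ for some $b$. By \eqref{comp}, this $\pi^b$ minimizes the expected running cost among all $\pi\in\cA$ with $r_\pi(x)=\beta$. It does so simultaneously for all convex $f$ with growth of order at most $N$.

The argument depends on the control being monotone and its price being constant. It does not address the state-dependent prices of \cite{MMO}, or the smoothness of the value function, which \cite{NY} obtains in the course of its proof.

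\appendix
\section{Proof of Lemma \ref{lem_int}}\label{app}

Fix $x,b\in\R$ and let $S_t:=\sup_{s\le t}|X_s-X_0|$. Covering $[0,t]$ by unit intervals bounds $S_t$ by a sum of $\lceil t\rceil$ random variables, each distributed as $S_1$. Minkowski's inequality gives $\E_x[S_t^N]\le(1+t)^N\,\E[S_1^N]$, and so by (F2)
\begin{equation}\label{moment}
\E_x\Big[\int_0^\infty e^{-qt}(1+S_t^N)\diff t\Big]<\infty.
\end{equation}
Under $\bP_x$, each of $Y_t$, $R^b_t$ and $|U^b_t|$ is at most $|b|+2|x|+2S_t$. Convexity gives
\[
f(y)-f(y-1)\le f'_\pm(y)\le f(y+1)-f(y),
\]
so $f'_\pm$ satisfy Assumption \ref{ass_f}(ii) with the same $N$ and different constants. It follows that $R^b_t$, $|f(U^b_t)|$ and $|f'_\pm(b+Y_t)|$ are all bounded by $K(1+S_t^N)$, for a constant $K$ that does not depend on $t$. Both claims now follow from \eqref{moment} and \eqref{def_r}. \qed

\end{document}
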